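# Sharp rates and Edgeworth expansions in total variation for stabilizing Poisson functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a non-singular sum of stabilizing scores of a marked Poisson process in a cube of volume $\alpha$ in $\mathbb R^d$. Suppose the scores have $p$ moments and the radius of stabilization has tail $O(t^{-\beta})$. We prove an Edgeworth expansion in total variation with error $O(\alpha^{1-q/2})$ for every $2<q<\min(p,2\beta/d)$, and show that this threshold is sharp. In particular, normal approximation in total variation holds at rate $\alpha^{-1/2}$ when $p>3$ and $\beta>3d/2$. Under exponential stabilization and only a third moment, the optimal rate is $\alpha^{-1/2}(\log\alpha)^2$ in every dimension. These results improve the theorems of Cong and Xia.

## 1. Setting and results

### 1.1 Setting

Let $\Xi$ be a Poisson process on $\mathbb R^d$ of intensity $\lambda>0$ with i.i.d. marks. Marks are suppressed from the notation, and a point added to $\Xi$ receives an independent mark. Let $\Gamma_\alpha$ be the centred cube of volume $\alpha$, and let $B(x,r)$ be the closed ball. We study
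$$W_\alpha=\sum_{x\in\Xi\cap\Gamma_\alpha}\eta_\alpha(x,\Xi).$$

A *radius of stabilization* for a measurable score $\eta$ is a measurable function $R(x,\mathcal X)\in(0,\infty]$ with the following property. If $\mathcal X'$ agrees with $\mathcal X$ on $B(x,R(x,\mathcal X))$, then $\eta(x,\mathcal X')=\eta(x,\mathcal X)$ and $R(x,\mathcal X')=R(x,\mathcal X)$. This is the usual stopping-set convention. The proofs of Cong and Xia [3] also use it, to make distant truncated scores independent.

As in [3], we assume the following throughout.

**(A1)** Each $\eta_\alpha$ has a radius $R_\alpha$. There is a translation-invariant score $\eta$ with a translation-invariant radius $R$ such that $\eta_\alpha(x,\mathcal X)=\eta(x,\mathcal X)$ whenever $x\in\Gamma_\alpha$ and $R(x,\mathcal X)<\operatorname{dist}(x,\partial\Gamma_\alpha)$.

**(A2)** (Non-singularity.) For some bounded Borel set $N_0$, the conditional law of
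$$F=\sum_{x\in\Xi}\eta(x,\Xi)\mathbf 1\{\operatorname{dist}(x,N_0)<R(x,\Xi)\}$$
given $\Xi\cap N_0^c$ has a non-zero absolutely continuous part with positive probability.

This covers both cases of [3]. In the *unrestricted* case $\eta_\alpha=\eta$. In the *restricted* case $\eta_\alpha$ depends only on the points in $\Gamma_\alpha$.

Let $\tau(t)$ be the supremum of $\mathbb P(R_\alpha(x,\Xi+\delta_x)>t)$ and $\mathbb P(R(x,\Xi+\delta_x)>t)$ over $\alpha$ and $x\in\Gamma_\alpha$. We use two moment conditions.

- $(M_p)$: $\ \sup_{\alpha,x}\mathbb E|\eta_\alpha(x,\Xi+\delta_x)|^p<\infty$.
- $(M_p^+)$: the same bound holds uniformly after adding up to two further points. This is the moment condition of [3].

Write $\widehat W=(W-\mathbb EW)/\sqrt{\operatorname{Var}W}$, and let $\|\cdot\|$ be the total variation norm. Put
$$d_\alpha=d_{TV}(\widehat W_\alpha,N(0,1))=\tfrac12\|\mathcal L(\widehat W_\alpha)-\phi\|,$$
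where $\phi$ is the standard normal density and densities are identified with measures.

### 1.2 Previous results

To my knowledge, the best known bounds on $d_\alpha$ are those of Cong and Xia [3, Theorems 2.5 and 2.6].

1. If the radius is bounded and $(M_3^+)$ holds, then $d_\alpha=O(\alpha^{-1/2})$.
2. If $\tau(t)\le Ce^{-ct}$ and $(M_3^+)$ holds, then $d_\alpha=O(\alpha^{-1/2}(\log\alpha)^{5d/2})$.
3. If $(M_p^+)$ holds with $p>k\ge3$, and $\tau(t)\le Ct^{-\beta}$ with $\beta>(15k-14)d/(k-2)$, then $d_\alpha=O(\alpha^{-\theta})$, where
$$\theta=\frac{\beta(k-2)[\beta(k-2)-d(15k-14)]}{(k\beta-2\beta-dk)(5dk+2\beta k-4\beta)}<\frac12 .$$

The rate $\alpha^{-1/2}$ is known in the Kolmogorov and Wasserstein distances, where (A2) is not needed. See Last, Peccati and Schulte [7], Lachièze-Rey, Schulte and Yukich [6], Trauthwein [13], and Trauthwein and Yukich [14]. For finitary factors of i.i.d. fields, Briceño, Kosloff and Paviato [2] obtain central limit theorems and Kolmogorov rates. These results do not bound the total variation distance. Edgeworth expansions for distribution functions of exponentially weakly dependent sequences go back to Götze and Hipp [5].

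### 1.3 New results

Let $\kappa_k$ denote the $k$th cumulant, put $\gamma_k=\kappa_k(\widehat W_\alpha)$, and let $H_k=(-1)^k\phi^{(k)}/\phi$. For real $q>2$ define the Edgeworth density
$$\psi_q=\phi\cdot\Bigg(1+\sum_{j\ge1}\frac1{j!}\sum_{\substack{k_1,\dots,k_j\ge3\\ \sum_l(k_l-2)<q-2}}\frac{\gamma_{k_1}\cdots\gamma_{k_j}}{k_1!\cdots k_j!}H_{k_1+\dots+k_j}\Bigg).$$
Thus $\psi_q=\phi$ for $q\le3$, and $\psi_q=\phi\,(1+\gamma_3H_3/6)$ for $3<q\le4$.

**Theorem 1.** Assume $(M_p)$ with $p>2$, and $\tau(t)\le Ct^{-\beta}$ with $\beta>d$. Put $q_*=\min(p,2\beta/d)$. Then $\operatorname{Var}W_\alpha\asymp\alpha$, and $\kappa_k(W_\alpha)=O(\alpha)$ for $k<q_*$. For every $q\in(2,q_*)$,
$$\|\mathcal L(\widehat W_\alpha)-\psi_q\|=O(\alpha^{1-q/2}).$$

**Corollary 2.** Under these assumptions, $d_\alpha=O(\alpha^{-\theta})$ for every
$$\theta<\min\{1/2,\ p/2-1,\ \beta/d-1\}.$$
If $p>3$ and $\beta>3d/2$, then for some $\varepsilon>0$,
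$$d_\alpha=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,|\gamma_3|+O(\alpha^{-1/2-\varepsilon})=O(\alpha^{-1/2}).$$

The second assertion follows by taking $q$ slightly above 3 and using $\int|H_3|\phi=2(1+4e^{-3/2})/\sqrt{2\pi}$. The constant is the one found by Sirazhdinov and Mamatov [11] for i.i.d. sums. The order $\alpha^{-1/2}$ is attained, for instance when the score is a uniform $[0,1]$ mark.

The nearest-neighbour and Voronoi edge-length scores of [3, §3.1–3.2] are shown there to be exponentially stabilizing and non-singular. They are bounded by a polynomial in the radius and the number of points within it, so they have all moments. For these statistics the logarithmic factor disappears, and expansions of every order hold.

The next theorem has exactly the hypotheses of item 2 above.

**Theorem 3.** If $\tau(t)\le Ce^{-ct}$ and $(M_3^+)$ holds, then $d_\alpha=O(\alpha^{-1/2}(\log\alpha)^2)$.

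**Theorem 4 (sharpness).** In every dimension there are restricted scores satisfying (A1) and (A2) with the following properties.

(a) Given $q>p>2$, there is a score with bounded radius satisfying $(M_p^+)$ such that, for every fixed $m$,
$$\alpha^{q/2-1}\inf_{\deg P\le m}\|\mathcal L(\widehat W_\alpha)-P\phi\|\to\infty,$$
where the infimum is over polynomials $P$.

(b) Given $\beta>d$, there is a bounded score with $\tau(t)\le Ct^{-\beta}$ such that $\mathbb P(W_\alpha\in\mathbb Z)\ge c\alpha^{1-\beta/d}$ for all large $\alpha$.

(c) Given a function $\varepsilon(\alpha)\to0$, there is a score satisfying the hypotheses of Theorem 3 such that $d_\alpha\ge\varepsilon(\alpha)\alpha^{-1/2}(\log\alpha)^2$ along a sequence $\alpha\to\infty$.

So the threshold $q_*$, the exponent in Corollary 2 and the rate in Theorem 3 cannot be improved over this class. I make no claim about $q=q_*$, or about sharpness in $\beta$ within the unrestricted subclass.

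There are two main new ingredients. First, the stopping property prevents large radii from clustering, so a radius $r$ costs no more than a score of size $r^{d/2}$ (§3). Second, order $\alpha$ conditionally independent smooth summands can be extracted, with a constant that does not deteriorate as the truncation radius grows (§4). The construction in [3] gives order $\alpha/r^d$ summands at truncation radius $r$.

## 2. Reduction to a lattice theorem

Let $(\omega_j)_{j\in\mathbb Z^d}$ be independent random elements, and put $\mathcal F_A=\sigma(\omega_j:j\in A)$. On $\mathbb Z^d$ we use the sup-norm, with balls $Q_r(i)$. An *$s$-cube* is a cube with $s^d$ sites.

Let $\Lambda$ be a cube with $n$ sites, and let $W=\sum_{i\in\Lambda}Y_i$. All sums and counts over sites $i$ are restricted to $\Lambda$. We assume there are positive integer-valued variables $R_i$ such that:

**(L)** For every integer $r\ge1$, both $\mathbf 1\{R_i\le r\}$ and $Y_i\mathbf 1\{R_i\le r\}$ are $\mathcal F_{Q_r(i)}$-measurable.

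Non-singularity is quantified as follows. For a random variable $X$ and a $\sigma$-field $\mathcal G$, let $\mu_X$ be the law of $(\omega,X(\omega))$ on $\mathcal G\otimes\mathcal B(\mathbb R)$. Put
$$\rho(X\mid\mathcal G)=\inf_{A\in\mathcal G\otimes\mathcal B(\mathbb R)}\{\mu_X(A)+(\mathbb P\otimes\mathrm{Leb})(A^c)\}.$$
This is the total mass of $\mu_X\wedge(\mathbb P\otimes\mathrm{Leb})$. It has three properties.

- It can only increase when $\mathcal G$ is made smaller.
- If it vanishes, the two measures are mutually singular, so the conditional law of $X$ is almost surely singular.
- If $X-X'$ equals a $\mathcal G$-measurable variable outside an event of probability $\varepsilon$, then
$$|\rho(X\mid\mathcal G)-\rho(X'\mid\mathcal G)|\le\varepsilon.\tag{1}$$
This holds because a $\mathcal G$-measurable translation of the second coordinate preserves $\mathbb P\otimes\mathrm{Leb}$.

Fix an integer $\ell$, put $K_z=Q_\ell(z)$, and assume:

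**(N)** At least $c_0n$ sites $z\in\Lambda$ satisfy $\rho(W\mid\mathcal F_{K_z^c})\ge c_0$.

**Theorem 5.** Assume (L) and (N).

(a) If $\mathbb E|Y_i|^p\le C_0$ and $\mathbb P(R_i>r)\le C_0r^{-\beta}$, with $p>2$ and $\beta>d$, then the conclusions of Theorem 1 hold for $W$, with $n$ in place of $\alpha$.

(b) If $\mathbb E|Y_i|^3\le C_0$ and $\mathbb P(R_i>r)\le C_0e^{-c_0r}$, then $\|\mathcal L(\widehat W)-\phi\|\le Cn^{-1/2}(\log n)^2$.

Here and below $n$ is large. Positive constants $c,C$ depend only on the parameters in the hypotheses and on fixed auxiliary exponents.

**Deduction of Theorems 1 and 3.** Let $\omega_j$ be the restriction of $\Xi$ to the cell $j+[0,1)^d$, and let $\Lambda$ index the cells meeting $\Gamma_\alpha$. Then $n\asymp\alpha$. Let $Y_i$ be the contribution of cell $i$ to $W_\alpha$. Let $R_i$ be the least positive integer bounding the radii $R_\alpha$ of the points contributing to $Y_i$. Then (L) holds, and Mecke's formula [8] gives $\mathbb P(R_i>r)\le\lambda\tau(r)$ for integers $r\ge1$.

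If cell $i$ contains $N$ points, then $|Y_i|^{p'}\le N^{p'-1}\sum_x|\eta_\alpha(x,\Xi)|^{p'}$. Under $(M_p)$, Mecke's formula and Hölder's inequality bound the expectation for every $p'\in[1,p)$. This suffices because the condition $q<q_*$ is strict. Under $(M_3^+)$, the multivariate Mecke formula bounds it for $p'=3$.

It remains to check (N). By (A2), $\rho_0=\rho(F\mid\sigma(\Xi\cap N_0^c))$ is positive. Choose $\ell$ so that the cells of $K_0$ cover $N_0$. For large $L$ put
$$T_z=\sum_{x\in\Xi\cap B(z,L)}\eta(x,\Xi).$$
Outside an event of probability $O(L^{d-\beta})$, no point outside $B(0,L)$ contributes to $F$. In that case
$$T_0-F=\sum_{x\in\Xi\cap B(0,L)}\eta(x,\Xi)\mathbf 1\{R(x,\Xi)\le\operatorname{dist}(x,N_0)\}.$$
By the stopping property, the right side is almost surely a function of $\Xi\cap N_0^c$. Hence (1), monotonicity and translation invariance give
$$\rho(T_z\mid\mathcal F_{K_z^c})\ge\rho_0-O(L^{d-\beta}).$$

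Now suppose $B(z,3L)\subset\Gamma_\alpha$. Outside an event of probability $O(L^{d-\beta})$, every point in $B(z,L)$ has $R\le L$, and every other point $x$ in $\Gamma_\alpha$ has $R_\alpha\le|x-z|/2$. Then (A1) gives
$$W_\alpha-T_z=\sum_{x\in\Xi\cap\Gamma_\alpha\setminus B(z,L)}\eta_\alpha(x,\Xi)\mathbf 1\{R_\alpha(x,\Xi)\le|x-z|/2\}.$$
The right side is $\mathcal F_{K_z^c}$-measurable when $L$ is large. Fixing a large $L$, we get $\rho(W_\alpha\mid\mathcal F_{K_z^c})\ge\rho_0/2$ for $(1-o(1))n$ sites $z$. ∎

Write $W_r=\sum_iY_i\mathbf 1\{R_i\le r\}$. Call a quantity *negligible* if it is $O(n^{-A})$ for every $A$.

We repeatedly use the following observation. Suppose each cube in a tiling by $s$-cubes carries a variable determined by the $\omega_j$ within distance $s$ of that cube. Then these variables split into $3^d$ families, each consisting of independent variables.

## 3. Large radii do not cluster

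For an $r$-cube $Q$, put $N(Q)=\#\{i\in Q:R_i>r\}$.

**Lemma 6.** Assume (L).

(a) If $\mathbb P(R_i>r)\le C_0r^{-d}$, then $\|N(Q)\|_k\le C_{k,\varepsilon}r^\varepsilon$ for all $k\ge1$ and $\varepsilon>0$.

(b) If $\mathbb P(R_i>r)\le C_0e^{-c_0r}$, then $\mathbb P(N(Q)>m)\le Ce^{-cm}$, uniformly over powers of two $r$.

*Proof.* (a) Let $u(r)$ be the supremum of $\mathbb EN(Q)^k$ over $r$-cubes. The count for an $Lr$-cube is at most the sum of the counts for its $L^d$ subcubes of side $r$. Each of these has mean at most $C_0$. Rosenthal's inequality for independent non-negative variables states that
$$\mathbb E\Big(\sum N_j\Big)^k\le C_k\Big[\sum\mathbb EN_j^k+\Big(\sum\mathbb EN_j\Big)^k\Big].$$
Applying it to each of the $3^d$ families gives
$$u(Lr)\le C_1\big[L^du(r)+(C_0L^d)^k\big],$$
where $C_1$ depends only on $k$ and $d$.

Fix an integer $L\ge\max(2,C_1)$. Iteration gives $u(L^j)\le CL^{j(d+1)}$. For $L^j\le r<L^{j+1}$, covering gives $u(r)\le L^{dk}u(L^j)$. Therefore $\|N(Q)\|_k\le C_kr^{(d+1)/k}$ for every $k$. Since these norms increase with $k$, the claim follows.

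(b) Fix a large power of two $s_0$. We may assume $r\ge s_0$. Let $\mathcal T$ be the tree of dyadic subcubes of $Q$ that have side at least $s_0$ and contain a site with $R_i>r$. Then $N(Q)\le s_0^d|\mathcal T|$. Listing the set of children of each vertex shows that there are at most $2^{2^dm}$ possible trees with $m$ vertices.

Fix such a tree, with $m_l$ cubes of side $s_l=2^ls_0$. For some $l\ge0$ we have $m_l\ge2^{-l-1}m$, and hence $m_ls_l\ge ms_0/2$. If $\mathcal T$ is this tree, each of those $m_l$ cubes contains a site with $R_i>s_l$. At least $3^{-d}m_l$ of these events are independent, and each has probability at most $C_0s_l^de^{-c_0s_l}\le e^{-c_0s_l/2}$.

So the tree has probability at most $\exp(-c_03^{-d}s_0m/4)$. For $s_0$ large, this gives $\mathbb P(|\mathcal T|=m)\le e^{-m}$. ∎

**Lemma 7.** Assume (L), $|Y_i|\le R_i^{d/2}$, and $\mathbb P(R_i>r)\le C_0r^{-q_*d/2}$ with $q_*>2$. Let $r$ be a power of two.

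(a) If $A$ lies in an $r$-cube and $S=\sum_{i\in A}Y_i\mathbf 1\{R_i\le r\}$, then $\|S-\mathbb ES\|_k\le C_{k,\varepsilon}r^{d/2+\varepsilon}$ for all $k\ge2$ and $\varepsilon>0$.

(b) For every integer $k\ge1$ and every $q_1<q_*$, with $W_{1/2}=0$,
$$|\kappa_k(W_r)-\kappa_k(W_{r/2})|\le Cn\,r^{(k-q_1)d/2}.$$

*Proof.* For $s=1,2,4,\dots$ put $Y_i^s=Y_i\mathbf 1\{s/2<R_i\le s\}$.

(a) For $s\ge2$, the sum of $|Y_i^s|$ over an $s$-cube is at most $s^{d/2}$ times the sum of $N(Q')$ over its $2^d$ subcubes $Q'$ of side $s/2$. By Lemma 6(a), its $L^k$ norm is at most $Cs^{d/2+\varepsilon}$. For $s=1$ this bound is trivial.

For independent centred variables, the Marcinkiewicz–Zygmund inequality gives $\|\sum Z_j\|_k\le C_k(\sum\|Z_j\|_k^2)^{1/2}$. Applying it to the $3^d$ families of $s$-cubes, we obtain
$$\Big\|\sum_{i\in A}(Y_i^s-\mathbb EY_i^s)\Big\|_k\le C(r/s)^{d/2}s^{d/2+\varepsilon}.$$
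Now sum over $s\le r$.

(b) By multilinearity and telescoping, the difference is a sum of $kn$ joint cumulants $\kappa(Y_i^r,S_2,\dots,S_k)$, where each $S_l$ is $W_r$ or $W_{r/2}$. A joint cumulant vanishes if its arguments split into two independent groups. We may therefore restrict each $S_l$ to the sites within distance $2kr$ of $i$. We may also centre each $S_l$.

By (a), these centred sums have $L^{k/\varepsilon}$ norm at most $Cr^{d/2+\varepsilon}$. Also
$$\|Y_i^r\|_{1/(1-\varepsilon)}\le Cr^{d/2-(1-\varepsilon)q_*d/2}.$$
The moment–cumulant formula and Hölder's inequality bound the joint cumulant by a constant times the product of these $k$ norms. For small $\varepsilon$, this product is at most $Cr^{(k-q_1)d/2}$. ∎

## 4. Extracting order $n$ smooth summands

In this section assume (L), (N), $|Y_i|\le e^{dR_i}$, and $\mathbb P(R_i>r)\le C_0r^{-b}$ with $b>d$. Fix $\delta\in(0,1)$. The local splitting in Step 1 below is in the spirit of [1, 3].

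**Lemma 8.** There are constants $r_0,M,c$ with the following property. Let $r$ be an integer with $r_0\le r\le n^{(1-\delta)/d}$, and let $U\subset\mathbb Z^d$ satisfy $|U|\le\sqrt n$. On an extension of the probability space there are a $\sigma$-field $\mathcal G\supset\mathcal F_U$ and a decomposition
$$W_r=V+\sum_{z\in J}F_z$$
such that:

- $V$ and the random set $J\subset\Lambda$ are $\mathcal G$-measurable;
- given $\mathcal G$, the $F_z$ for $z\in J$ are independent, with densities bounded by $M$ and supported in $[-M,M]$;
- $\mathbb P(|J|<cn)$ is negligible, uniformly in $r$ and $U$.

*Proof.* Let $r_0\ge\ell$ be a large integer. Choose a coset of $7r_0\mathbb Z^d$ containing the most sites from (N). Let $Z$ consist of those sites in it for which $K_z\cap U=\emptyset$. For large $n$ we have $|Z|\ge c_1nr_0^{-d}$, where $c_1=7^{-d}c_0/2$. The boxes $Q_{3r_0}(z)$, $z\in Z$, are disjoint.

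*Step 1: local splitting.* For $z\in Z$ define
$$I_z=\{i\in\Lambda:\operatorname{dist}(i,K_z)\le r_0\},\qquad D_z=\{R_i\le r_0\text{ for all }i\in I_z\},$$
$$F_z=\sum_{i\in I_z}Y_i\mathbf 1\{R_i\le r_0\}.$$
Both $D_z$ and $F_z$ are determined in $Q_{3r_0}(z)$, and $|F_z|$ is bounded by a constant depending on $r_0$.

Outside an event of probability $O(r_0^{d-b})$, the event $D_z$ holds and $R_i<\operatorname{dist}(i,K_z)$ for all $i\notin I_z$. Then
$$W-F_z=\sum_{i\notin I_z}Y_i\mathbf 1\{R_i<\operatorname{dist}(i,K_z)\},$$
and the right side is $\mathcal F_{K_z^c}$-measurable. Put $\mathcal H_z=\mathcal F_{Q_{3r_0}(z)\setminus K_z}$. By (1) and monotonicity, $\rho(F_z\mid\mathcal H_z)\ge c_0-O(r_0^{d-b})$.

Let $\mu$ be the law of $(\omega,F_z)$ on $\mathcal H_z\otimes\mathcal B(\mathbb R)$ under $\mathbb P(\,\cdot\cap D_z)$. For large $r_0$, the measure $\nu=\mu\wedge(\mathbb P\otimes\mathrm{Leb})$ has mass at least $c_0/2$. Let $h=d\nu/d\mu$ and $g=d\nu/d(\mathbb P\otimes\mathrm{Leb})$, both with values in $[0,1]$. With new independent uniform $[0,1]$ variables $\xi_z$, put
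$$A_z=D_z\cap\{\xi_z\le h(\omega,F_z)\}\cap\Big\{\int g(\omega,y)\,dy\ge c_0/4\Big\}.$$
The last of these three events belongs to $\mathcal H_z$, and on it
$$\mathbb P(A_z,\ F_z\in dy\mid\mathcal H_z)=g(\omega,y)\,dy .$$
Hence $\mathbb P(A_z)\ge c_0/4$. Given $\mathcal H_z$ and $A_z$, the variable $F_z$ has a density bounded by $4/c_0$. The events $A_z$ are independent.

*Step 2: conditional independence.* Say that $i$ *blocks* $z$ if
$$r_0<\operatorname{dist}(i,K_z)\le R_i\wedge r.$$
Let $J$ be the set of $z\in Z$ such that $A_z$ holds and no site blocks $z$.

For $H\subset Z$, write $K_H=\bigcup_{z\in H}K_z$ and $I_H=\bigcup_{z\in H}I_z$. Let $\mathcal G_H$ be generated by the $\omega_j$ with $j\notin K_H$ and the $\xi_z$ with $z\notin H$. Let $E_H$ be the event that both of the following hold:

1. $R_i\wedge r<\operatorname{dist}(i,K_H)$ for all $i\notin I_H$;
2. for every $z\in Z\setminus H$, either $A_z$ fails or some $i\notin I_H$ blocks $z$.

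By (L), the first condition is $\mathcal G_H$-measurable. When it holds, $R_i\wedge r$ and $Y_i\mathbf 1\{R_i\le r\}$ are determined by $\mathcal G_H$ for all $i\notin I_H$. So $E_H\in\mathcal G_H$.

On $\bigcap_{z\in H}A_z$, every site of $I_H$ has $R_i\le r_0$ and blocks nothing. Consequently
$$\{J=H\}=E_H\cap\bigcap_{z\in H}A_z.\tag{2}$$
On this event, $W_r-\sum_{z\in H}F_z$ equals $\sum_{i\notin I_H}Y_i\mathbf 1\{R_i\le r\}$, which is determined by $\mathcal G_H$.

Given $\mathcal G_H$, the pairs $(\mathbf 1_{A_z},F_z)$ for $z\in H$ are independent, and each has the same conditional law as given $\mathcal H_z$. By (2), conditioning further on $J=H$ preserves independence and conditions each $F_z$ on $A_z$.

Let $\mathcal G$ be generated by the events $E\cap\{J=H\}$ with $H\subset Z$ and $E\in\mathcal G_H$. It contains $\mathcal F_U$, and the first two assertions follow.

*Step 3: the size of $J$.* By Hoeffding's inequality, at least $c_0c_1nr_0^{-d}/8$ of the events $A_z$ occur, except with negligible probability.

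For each $s\in\{r_0,2r_0,4r_0,\dots\}$ with $s<r$, tile $\mathbb Z^d$ by $s$-cubes. Call such a cube *bad* if it contains a site with $R_i>s$. If $i$ blocks $z$, choose $s$ with $s<\operatorname{dist}(i,K_z)\le2s$. Then $z$ is within distance $3s$ of a bad $s$-cube. Each bad cube accounts in this way for at most $C(s/r_0)^d$ sites of $Z$.

At most $Cns^{-d}$ cubes meet $\Lambda$, and the expected number of bad ones is at most $C_0ns^{-b}$. Apply Hoeffding's inequality to the $3^d$ families. The number of bad $s$-cubes is at most $ns^{-d}(C_0s^{d-b}+n^{-\delta/3})$, except with probability at most
$$C\exp(-cn^{1-2\delta/3}s^{-d})\le C\exp(-cn^{\delta/3}).$$
Summing over $s$, outside an event of negligible probability the number of blocked sites is at most
$$Cnr_0^{-d}\big(r_0^{d-b}+n^{-\delta/3}\log n\big),$$
with $C$ independent of $r_0$. Choose $r_0$, and then $n$, so large that this is below $c_0c_1nr_0^{-d}/16$. ∎

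Put $T=\log n$, $\widehat\psi(t)=\int e^{\mathrm ity}\psi(y)\,dy$, and $\|f\|_{H^1(I)}^2=\int_I(|f|^2+|f'|^2)$.

**Lemma 9.** For $r$ and $U$ as in Lemma 8, the following hold.

(a) $\operatorname{Var}W_r\ge cn$.

(b) $\mathbb E\big(|\mathbb E[e^{\mathrm itW_r}\mid\mathcal F_U]|-e^{-cn(t^2\wedge1)}\big)_+$ is negligible, uniformly in $t$ and $U$.

(c) Let $X=(W_r-\mu)/\sigma$, where $\mu,\sigma$ are constants with $\sigma^2\asymp n$ and $\mathbb EX^2\le C$. Let $\chi$ be its characteristic function. If $\psi$ is $\phi$ times a polynomial of bounded degree and bounded coefficients, then
$$\|\mathcal L(X)-\psi\|\le C\|\chi-\widehat\psi\|_{H^1[-T,T]}+\text{a negligible term}.$$

*Proof.* Let $f$ be a density bounded by $M$ and supported in $[-M,M]$. Its variance is at least $1/(12M^2)$. Conditioning on $\mathcal G$ gives (a).

We also have
$$\int|\widehat f|^2\le2\pi M,\qquad|\widehat f{}'|\le M,\qquad|\widehat f(t)|\le e^{-c(t^2\wedge1)}.\tag{3}$$
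For the last bound, write $1-|\widehat f(t)|=\int(1-\cos(ty-\vartheta))f(y)\,dy$ with a suitable $\vartheta$. The set of $y\in[-M,M]$ for which $ty-\vartheta$ is within $\varepsilon(|t|\wedge1)$ of $2\pi\mathbb Z$ has length at most $C_M\varepsilon$ when $t\ne0$. For small $\varepsilon$ it carries at most half the mass of $f$. This proves (3), and conditioning on $\mathcal G$ gives (b).

For (c), let $G=\{|J|\ge cn\}$, and let $f_z$ be the conditional densities of the $F_z$. Put
$$\chi_G(t)=\mathbb E[\mathbf 1_Ge^{\mathrm itX}]=\mathbb E\Big[\mathbf 1_Ge^{\mathrm it(V-\mu)/\sigma}\prod_{z\in J}\widehat f_z(t/\sigma)\Big].$$
By Cauchy–Schwarz, $|\chi-\chi_G|+|\chi'-\chi_G'|\le C\mathbb P(G^c)^{1/2}$, which is negligible.

By (3), a product of at least $cn-1$ factors $\widehat f_z(t/\sigma)$ has $L^2(|t|>T)$ norm at most $C\sigma^{1/2}e^{-cT^2}$. Differentiating $\chi_G$ produces at most $n+1$ such products, and $\mathbb E|V-\mu|/\sigma\le Cn$. So the $H^1(|t|>T)$ norm of $\chi_G$ is negligible. The same is true of $\widehat\psi$.

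Finally, Cauchy–Schwarz and Plancherel give $\|u\|_1\le C\|\widehat u\|_{H^1(\mathbb R)}$. Apply this to the difference between the density of $\mathbb P(G,\ X\in\cdot\,)$ and $\psi$. ∎

## 5. An expansion under local dependence

This is a form of the Stein–Tikhomirov method [12]. Related higher-order expansions appear in [4, 9, 10]. We prove the version needed here.

Let $S=\sum_aX_a$ be a finite sum of bounded variables, where $X_a$ is $\mathcal F_{B_a}$-measurable and $B_a\ne\emptyset$. Call $a$ and $b$ *adjacent* if $B_a\cap B_b\neq\emptyset$. Let $\mathcal C_k$ be the set of tuples $\mathbf a=(a_1,\dots,a_k)$ in which every entry after the first is adjacent to an earlier one. Write $b\sim\mathbf a$ if $b$ is adjacent to an entry of $\mathbf a$, and put
$$S_{\mathbf a}=\sum_{b\sim\mathbf a}X_b,\qquad U_{\mathbf a}=\bigcup_{b\sim\mathbf a}B_b.$$
Fix an integer $m\ge1$. Superscripts $(1),\dots,(m+1)$ refer to independent copies of the field $\omega$. Define
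$$\mathcal E=\sum_{\mathbf a\in\mathcal C_{m+1}}\mathbb E\prod_{l=1}^{m+1}\sum_{u=1}^{m+1}|X_{a_l}^{(u)}|,\qquad\Sigma=\sum_a\|X_a\|_\infty .$$

**Lemma 10.** Let $\chi(t)=\mathbb Ee^{\mathrm itS}$ and $K(t)=\sum_{k=1}^m\kappa_k(S)(\mathrm it)^k/k!$. Fix $t$, and suppose $\theta,\varepsilon\ge0$ satisfy
$$\mathbb E\big(|\mathbb E[e^{\mathrm itS}\mid\mathcal F_{U_{\mathbf a}}]|-\theta\big)_+\le\varepsilon$$
for all $\mathbf a\in\mathcal C_k$ with $k\le m$. Then
$$|\chi'(t)-K'(t)\chi(t)|\le C_m|t|^m(\theta\mathcal E+\varepsilon\Sigma^{m+1}).$$

The choice $\theta=1$, $\varepsilon=0$ is always allowed. Adding a constant to $S$ does not change the left side.

*Proof.* Put $\mathcal E'=\theta\mathcal E+\varepsilon\Sigma^{m+1}$. Let $k\le m$, $\mathcal D\subset\mathcal C_k$ and $u,u_1,\dots,u_k\le k$. Write $\Pi_{\mathbf a}=\prod_lX_{a_l}^{(u_l)}$. We show by downward induction on $k$ that
$$\sum_{\mathbf a\in\mathcal D}\mathbb E[\Pi_{\mathbf a}e^{\mathrm itS^{(u)}}]=P(t)\chi(t)+O_m(|t|^{m+1-k}\mathcal E'),\tag{4}$$
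where $P$ is a polynomial of degree at most $m-k$ whose coefficients do not depend on $t,\theta,\varepsilon$.

In every copy, $S-S_{\mathbf a}$ is independent of $\Pi_{\mathbf a}$. For $v=k+1$, so is $S^{(v)}$. Hence
$$\mathbb E[\Pi_{\mathbf a}e^{\mathrm itS^{(u)}}]=\chi(t)\,\mathbb E\Pi_{\mathbf a}+\mathbb E\big[\Pi_{\mathbf a}e^{\mathrm itS^{(v)}}(e^{-\mathrm itS^{(v)}_{\mathbf a}}-1)\big]-\mathbb E\big[\Pi_{\mathbf a}e^{\mathrm itS^{(u)}}(e^{-\mathrm itS^{(u)}_{\mathbf a}}-1)\big].$$
Expand the two factors in parentheses to degree $m-k$, and sum over $\mathcal D$. Each term of degree $j\ge1$ is a constant times $t^j$ times a sum of the form (4), with $k+j$ in place of $k$. The induction hypothesis applies to it. When $k=m$ there are no such terms.

For $w\in\{u,v\}$, the Taylor remainder is at most $|tS^{(w)}_{\mathbf a}|^{m+1-k}$. Both it and $\Pi_{\mathbf a}$ are determined by the copies of $\omega$ on $U_{\mathbf a}$. Conditioning on these copies bounds the total remainder by $2|t|^{m+1-k}\mathcal E'$. This proves (4).

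Taking $k=1$ gives $\chi'=P\chi+O_m(|t|^m\mathcal E')$ with $\deg P\le m-1$. Let $t\to0$ with $\theta=1$ and $\varepsilon=0$. This identifies $P$ as the Taylor polynomial of $\chi'/\chi$, which is $K'$. ∎

## 6. Proof of Theorem 5

### Part (a)

Replace $R_i$ by $\max(R_i,\lceil|Y_i|^{2/d}\rceil)$. Condition (L) is preserved, and now
$$|Y_i|\le R_i^{d/2},\qquad\mathbb P(R_i>r)\le Cr^{-q_*d/2}.$$
So Lemmas 7–9 apply.

Choose a non-integer $q_1\in(q,q_*)$, and define $\delta$ by $(1-\delta)q_1=q$. Let $r$ be the largest power of two with $r^d\le n^{1-\delta}$. Put $\Delta=n^{1-q/2}$. Then $nr^{-q_1d/2}\asymp\Delta$, and a union bound gives
$$\mathbb P(W\ne W_r)\le C\Delta.\tag{5}$$

*Cumulants.* For $k<p$, we have $W_s\to W$ in $L^k$ as $s\to\infty$. Summing Lemma 7(b) over all scales, with an exponent between $k$ and $q_*$, gives $|\kappa_k(W)|\le Cn$ for $k<q_*$. Summing over the scales above or below $r$ gives
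$$|\kappa_k(W)-\kappa_k(W_r)|\le Cnr^{(k-q_1)d/2}\quad(k<q_1),$$
$$|\kappa_k(W_r)|\le Cnr^{(k-q_1)d/2}\quad(k>q_1).$$
The case $k=2$ and Lemma 9(a) show that $\sigma^2=\operatorname{Var}W\asymp n$. In particular $|\gamma_k|\le Cn^{1-k/2}$ for $k<q_*$.

Let $X=(W_r-\mathbb EW)/\sigma$. Since $r^d\le n$, these estimates give, for each fixed $k$,
$$\kappa_k(X)=\gamma_k+O(\Delta)\quad(k<q),\qquad\kappa_k(X)=O(\Delta)\quad(k\ge q).\tag{6}$$

*Characteristic function.* Tile by $r$-cubes, and apply Lemma 10 to the centred block sums of $W_r$ divided by $\sigma$. Each block is adjacent to boundedly many others. By Lemma 7(a), each block variable has $L^{m+1}$ norm at most $C_mn^{-\delta/4}$. So for a sufficiently large fixed $m\ge q$,
$$\mathcal E\le Cn^{1-(m+1)\delta/4}\le Cn^{-q}.$$
With $\chi$ and $K$ now referring to $X$, we obtain
$$|\chi'(t)-K'(t)\chi(t)|\le Cn^{-q}|t|^m.$$

By (6), $K(t)=-t^2/2+P(t)+P_1(t)$, where $P(t)=\sum_{3\le k<q}\gamma_k(\mathrm it)^k/k!$ and $P_1$ has coefficients $O(\Delta)$. Both $P$ and $P_1$ are $o(1)$ uniformly on $[-T,T]$. Hence $|e^{K(t)-K(u)}|\le C$ for $|u|\le|t|\le T$. The identity
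$$\chi(t)-e^{K(t)}=\int_0^te^{K(t)-K(u)}(\chi'-K'\chi)(u)\,du\tag{7}$$
and its derivative give $\|\chi-e^K\|_{H^1[-T,T]}\le Cn^{-q}T^C\le C\Delta$.

The Fourier transform of $H_k\phi$ is $(\mathrm it)^ke^{-t^2/2}$. So $e^{t^2/2}\widehat\psi_q$ consists of those terms of the series for $e^P$ with $\sum_l(k_l-2)<q-2$. Every other term has a coefficient of size $O(\Delta)$. Taylor's formula for the exponential, to order $\lceil q\rceil$, therefore shows that $e^K-\widehat\psi_q$ and its derivative are
$$O\big(\Delta(1+|t|)^Ce^{-t^2/2}\big)\quad\text{on }[-T,T].$$
Thus $\|\chi-\widehat\psi_q\|_{H^1[-T,T]}\le C\Delta$. Lemma 9(c) and (5) complete the proof. ∎

### Part (b)

Replace $R_i$ by $\max(R_i,\lceil\log^+|Y_i|\rceil)$. Then $|Y_i|\le e^{R_i}$, and (L) and the exponential tail bound persist after adjusting $c_0$ and $C_0$.

Take $r=\lceil C_1\log n\rceil$ with $C_1$ large. A union bound and Hölder's inequality give $\mathbb P(W\neq W_r)\le1/n$ and $\|W-W_r\|_2\le1/n$. By part (a), both variances are of order $n$. The two normal laws with the corresponding means and variances differ by $O(1/n)$ in total variation. So it suffices to treat $\widehat W_r$.

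Apply Lemma 10 with $m=2$ to
$$X_{(i,j)}=Y_i\mathbf 1\{R_i=j\},\qquad B_{(i,j)}=Q_j(i),\qquad1\le j\le r.$$
Then $\Sigma\le n^C$ and $|U_{\mathbf a}|\le Cr^d\le\sqrt n$. We claim that
$$\mathcal E\le Cn(\log n)^2.\tag{8}$$

Group the triples in $\mathcal C_3$ according to the power of two $s\le2r$ for which their largest radius label lies in $(s/2,s]$. Group them further by the cube $Q$, in a tiling by $s$-cubes, that contains a site with this largest label. All three sites lie in the $4s$-neighbourhood $Q^+$ of $Q$.

Let $E_Q$ be the event that, in at least one of the three copies, $Q$ contains a site with $R_i>s/2$. The group contributes at most
$$\mathbb E\Big[\mathbf 1_{E_Q}\Big(\sum_{u=1}^3\sum_{i\in Q^+}|Y_i^{(u)}|\mathbf 1\{R_i^{(u)}\le s\}\Big)^3\Big].\tag{9}$$
Fix a negative power of two $\varepsilon<c_0/6$, and split the sum according to whether $R_i^{(u)}\le\varepsilon s$. The terms with $R_i^{(u)}\le\varepsilon s$ contribute at most
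$$Cs^de^{-c_0s/2}(s^de^{\varepsilon s})^3\le C.$$

For the other terms, consider one copy and put $N=\#\{i\in Q^+:R_i>\varepsilon s\}$. If $\varepsilon s\ge1$, then $Q^+$ is covered by boundedly many $\varepsilon s$-cubes. Otherwise $N$ is bounded. In both cases Lemma 6(b) gives $\mathbb P(N>y)\le Ce^{-cy}$. For a large constant $A$, Hölder's inequality yields
$$\mathbb E\Big(\sum_{i\in Q^+}|Y_i|\mathbf 1\{\varepsilon s<R_i\le s\}\Big)^3\le(As)^2\sum_{i\in Q^+}\mathbb E|Y_i|^3+|Q^+|^3e^{3s}\,\mathbb P(N>As)\le Cs^{d+2}.$$
So (9) is at most $Cs^{d+2}$. There are at most $Cns^{-d}$ relevant cubes $Q$. Summing over $Q$ and $s$ proves (8).

Let $\chi$ be the characteristic function of $\widehat W_r$. Lemmas 9(b) and 10, after rescaling, give for $|t|\le T$
$$|\chi'(t)+t\chi(t)|\le Cn^{-1/2}(\log n)^2\,t^2e^{-ct^2}+\text{a negligible term}.$$
We may take $c\le1/2$. By (7) with $K(t)=-t^2/2$, the function $\chi-e^{-t^2/2}$ and its derivative are bounded on $[-T,T]$ by
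$$Cn^{-1/2}(\log n)^2(1+t^4)e^{-ct^2}$$
plus a negligible term. Lemma 9(c) completes the proof. ∎

## 7. Proof of Theorem 4

In all three examples, the tail bound on the radius is uniform in the marks and holds after adding a further point, as the definitions in [3] require.

### (a) A single large score

Fix $p'\in(p,q)$. Let the score be the mark, and let $R=1$. Take symmetric marks $\zeta$ with $\mathbb P(|\zeta|>y)=y^{-p'}$ for $y\ge1$. All hypotheses hold.

For independent symmetric variables, Lévy's inequality gives $\mathbb P(|\sum\zeta_j|>y)\ge\frac12\mathbb P(\max|\zeta_j|>y)$. Hence
$$\mathbb P(|\widehat W_\alpha|>\log\alpha)\ge c\alpha^{1-p'/2}(\log\alpha)^{-p'}.$$
If $\|\mathcal L(\widehat W_\alpha)-P\phi\|\le1$, then $\|P\phi\|_1\le2$, so the coefficients of $P$ are bounded in terms of $m$. The mass of $|P|\phi$ on $\{|y|>\log\alpha\}$ then decays faster than any power of $\alpha$. Since $p'<q$, the claim follows. ∎

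### (b) A point that rounds the whole sum

Take uniform $[0,1]$ marks. Define $\varrho_j$ by $\exp(-\lambda\operatorname{vol}B(0,\varrho_j))=2^{-j\beta}$. Choose $j_0$ so large that $\varrho_{j+1}\le2^j$ for all $j\ge j_0-1$.

The *level* of a point $x$ is the largest $j\ge j_0$ such that $B(x,\varrho_j)$ lies in $\Gamma_\alpha$ and contains no other point. If there is no such $j$, call $x$ *ordinary* and give it level $j_0-1$. Define the scores recursively in the level.

- An ordinary point scores its mark.
- A point $x$ of level $j\ge j_0$ scores minus the fractional part of the total score of the lower-level points in $B(x,2^j)\cap\Gamma_\alpha$.

Define $\eta$ in the same way with $\mathbb R^d$ in place of $\Gamma_\alpha$. For a one-point configuration, set $\eta=0$ and $R=\infty$.

All scores are bounded by 1. By induction on $j$, a point of level $j$ has radius $2^{j+1}$, and (A1) holds. For $j\ge j_0$, the probability of having level at least $j$ is at most $2^{-j\beta}$, and adding points only lowers the level. So $\tau(t)\le Ct^{-\beta}$.

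Take $N_0=B(0,1)$. The expected number of non-ordinary points contributing to $F$ is $O(2^{j_0(d-\beta)})$. For large $j_0$, with positive probability there are none and $N_0$ contains a point. This event depends only on the positions. On it, $F$ is a sum of marks that includes a mark in $N_0$. This proves (A2).

Let $j$ be the least integer with $2^j\ge\operatorname{diam}\Gamma_\alpha$, and put $w=2^{-j\beta}\asymp\alpha^{-\beta/d}$. Let $N$ count the points of level at least $j$. If $N=1$, that point rounds the entire sum, so $W_\alpha\in\mathbb Z$.

Mecke's formula gives $\mathbb EN\asymp\alpha w$. Two points counted by $N$ are more than $\varrho_j$ apart, so the union of their empty balls has at least $3/2$ times the volume of one. Separating disjoint and overlapping balls, we get
$$\mathbb EN(N-1)\le C(\alpha^2w^2+\alpha\varrho_j^dw^{3/2})=o(\alpha w).$$
Therefore $\mathbb P(N=1)\ge\mathbb EN-\mathbb EN(N-1)\ge c\alpha^{1-\beta/d}$. ∎

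### (c) A cluster of logarithmic size

Choose $\varrho\le1$ with $\lambda\operatorname{vol}B(0,\varrho)<1$. Join points at distance at most $\varrho$, and let $s(x,\mathcal X)$ be the size of the component of $x$. This is a radius of stabilization for any function of that size. Put $P_k=\mathbb P(s(0,\Xi+\delta_0)\ge k)$. A chain of occupied small cubes and comparison with a subcritical branching process give
$$e^{-Ck}\le P_k\le Ce^{-ck}.$$
The lower bound implies that $P_{k-2}\le C'P_k$ for all $k$ in some infinite set $\mathcal K$.

Consider two added points $x_1,x_2$, and fix a grid of cubes of diameter $\varrho/2$. With probability bounded below, every grid cube meeting $B(x_1,2\varrho)\cup B(x_2,2\varrho)$ contains a point of $\Xi$. On this increasing event, any path through $x_1$ or $x_2$ can be rerouted through $\Xi$. So deleting these two points reduces the component of 0 by at most two points.

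By the Harris–FKG inequality [8], increasing functionals of a Poisson process are non-negatively correlated. Therefore
$$\mathbb P\big(s(0,\Xi+\delta_0+\delta_{x_1}+\delta_{x_2})\ge k\big)\le CP_{k-2},\tag{10}$$
and the right side is at most $CP_k$ for $k\in\mathcal K$.

Take uniform $[-1,1]$ marks $\zeta_x$. For an increasing sequence $k_j\in\mathcal K$, to be chosen below, define
$$\eta(x,\mathcal X)=\zeta_x+\sum_{j\ge1}h_j\mathbf 1\{s(x,\mathcal X)\ge k_j\},\qquad h_j=2^{-j}P_{k_j}^{-1/3},$$
and $\eta_\alpha(x,\mathcal X)=\eta(x,\mathcal X\cap\Gamma_\alpha)$. Then (A1) holds, and the marks give (A2). By (10) and Minkowski's inequality, exponential stabilization and $(M_3^+)$ hold.

Write $W_\alpha=\sum_{j\ge0}V_j$, where $V_0$ is the sum of the marks and $V_j$ is the contribution of the $j$th indicator. Put $V_{<j}=\sum_{l<j}V_l$. By Corollary 2, $d_{TV}(\widehat V_{<j},N(0,1))\le C_j\alpha^{-1/2}$, where $C_j$ depends only on $k_1,\dots,k_{j-1}$. Set
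$$\alpha_j=(h_jk_j/j)^2,\qquad w_j=\alpha_jP_{k_j}/k_j=8^{-j}j^{-3}k_j^2\,\alpha_j^{-1/2}.$$
For fixed $j$, we have $\log\alpha_j\asymp k_j$ as $k_j\to\infty$. So we can choose $k_j$ inductively such that $w_j\to0$, $k_j=o(\alpha_j^{1/d})$, and
$$w_j\ge\alpha_j^{-1/2}\max\{C_j,\ \varepsilon(\alpha_j)(\log\alpha_j)^2\}.\tag{11}$$

Now take $\alpha=\alpha_j$ with $j$ large. The event $s(x,\cdot)\ge k_j$ is determined in $B(x,k_j)$, so Mecke's formula gives
$$\tfrac12\lambda h_jk_jw_j\le\mathbb EV_j\le\lambda h_jk_jw_j.$$
Either $V_j=0$ or $V_j\ge h_jk_j=j\sqrt\alpha$. Hence $\mathbb P(V_j\ne0)\le\lambda w_j$, and by Cauchy–Schwarz
$$\operatorname{Var}V_j\ge\mathbb P(V_j=0)\,\mathbb EV_j^2\ge cj^2w_j\alpha.$$
If $V_j=0$, all later terms vanish too. So $\mathbb P(W_\alpha\neq V_{<j})\le\lambda w_j$.

The $V_l$ with $l\ge1$ are increasing functionals and are uncorrelated with $V_0$. By Harris–FKG,
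$$\operatorname{Var}W_\alpha\ge\operatorname{Var}V_{<j}+\operatorname{Var}V_j.$$
Theorem 1 gives $\operatorname{Var}W_\alpha\le C\alpha$. So $\operatorname{Var}V_{<j}/\operatorname{Var}W_\alpha\le1-cj^2w_j$.

Two normal laws with variance ratio $1-y$ are at total variation distance at least $cy$, whatever their means. To see this, test them on the interval within one standard deviation of the mean of the narrower law. The triangle inequality and (11) now give
$$d_{\alpha_j}\ge cj^2w_j-\lambda w_j-C_j\alpha_j^{-1/2}\ge w_j\ge\varepsilon(\alpha_j)\alpha_j^{-1/2}(\log\alpha_j)^2$$
for all large $j$. ∎
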